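\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algoruled,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GLF}{GLF}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\per}{per}

\title{\Large\bf Generalized Lyndon factorizations\\ in linear time and constant space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a generalized lexicographic order, two words are compared at their first mismatch, using an order on the letters that depends on where the mismatch occurs. Every word is a unique nonincreasing product of Lyndon words for such an order. Dolce, Restivo and Reutenauer asked for an extension of Duval's linear-time algorithm to this factorization. A solution was known for the alternating order. We solve the problem for all generalized orders, even when the order on the letters depends on the whole common prefix. Our algorithm is deterministic, runs in linear time, uses constant working space, and returns the factors from left to right. The least conjugate of a word is found within the same bounds. The proof locates a boundary between factors which no later letter can remove, and shows that the first block of equal factors can be recognized with a short lookahead.
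\end{abstract}

\section{Introduction}\label{intro}

Every nonempty word can be written in exactly one way as a lexicographically nonincreasing product of Lyndon words \cite{CFL,Lo}. Much of the algorithmic value of this theorem is due to Duval \cite{Duval}, who computed the product in linear time with a constant number of integer variables. The least conjugate of a word can be found with the same resources \cite{Duval,Shiloach}.

Reutenauer \cite{Reu} extended the factorization theorem to \emph{generalized lexicographic orders}, in which each position has its own total order on the alphabet. The theory of the resulting \emph{generalized Lyndon words} was developed by Dolce, Restivo and Reutenauer \cite{DRR}, and was extended to infinite words in \cite{BW,PZ}. The best known example is the alternating order, which is the order of continued fractions. Its Lyndon words are called \emph{Galois words}, and they are used in the alternating Burrows--Wheeler transform \cite{GRR,ABWT}. Orders that depend on the whole common prefix define the context adaptive transforms of \cite{CABWT}.

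The extension of Duval's algorithm to generalized Lyndon words was left as an open problem in \cite{DRR}. For the alternating order, a linear-time algorithm for the least conjugate was given in \cite{ABWT}. Hendrian, K\"oppl, Yoshinaka and Shinohara \cite{HKYS} then obtained linear time and constant space for recognizing Galois words, for the Galois factorization and for the least conjugate. Their algorithms keep track of odd and even periods, and are specific to that order. To our knowledge, no linear-time factorization algorithm was known for an arbitrary generalized order, even with linear working space.

The difficulty is that a generalized order need not be preserved when the same word is put in front of two words. As a result, generalized Lyndon words may have borders, and appending a letter may split a factor. For the alternating order, $aba$ is a single factor, whereas $abab$ factorizes as $(ab)(ab)$. Moreover, a new letter may be compared differently after each border of the word already read, so the longest border does not tell us where to cut. We show that the bounds of Duval's algorithm can be attained nevertheless.

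\begin{theorem}\label{main}
For every generalized order, the generalized Lyndon factorization of a read-only word of length $n$ can be computed deterministically, from left to right, in $O(n)$ time and $O(1)$ working space. The least conjugate of the word can be computed within the same bounds.
\end{theorem}

One algorithm serves all orders. It accesses the order only by comparing letters, and it needs no assumption on the size of the alphabet. The model is made precise in Section~\ref{model}.

We call a word \emph{self-minimal} if none of its suffixes is smaller than it at a mismatch. If $w$ is not self-minimal, we take its shortest prefix which is not self-minimal, and we cut $w$ just before the shortest offending suffix of that prefix. For a single order on the letters, this cut is the one given by the \emph{bounded right extension} of Bonizzoni, De Felice, Zaccagnino and Zizza \cite{BDZZ}, who used it to form groups of consecutive Lyndon factors. We prove that it is a boundary between factors for every generalized order. We then describe the factorization of the part on its left. For the implementation, we run the Morris--Pratt scan \cite{KMP} without its table, as in the constant-space matching algorithms of \cite{Cro,Rytter}.

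Section~\ref{prel} contains definitions and known facts. Self-minimal words are studied in Section~\ref{self}, and the cut in Section~\ref{cutsec}. Section~\ref{scansec} presents the scanning procedure, on which the two subroutines of Section~\ref{subs} are built. Theorem~\ref{main} is proved in Sections~\ref{algo} and~\ref{conj}.

\section{Preliminaries}\label{prel}

\subsection{Words}

Let $\Sigma$ be an alphabet, and let $\varepsilon$ be the empty word. Words are finite unless stated otherwise. We write $x[i]$ for the $i$th letter of $x$, starting from $i=1$, and $x[i..j]$ for $x[i]\cdots x[j]$. The length of the longest common prefix of two finite or infinite words $x,y$ is denoted by $\lcp(x,y)$. For $u\in\Sigma^+$, we set $u^\omega=uuu\cdots$. The words $uv$ and $vu$ are \emph{conjugates}. A nonempty word is \emph{primitive} if it is not a power of a shorter word.

A \emph{border} of $x$ is a nonempty proper prefix of $x$ which is also a suffix of $x$. An integer $q$ with $1\le q\le |x|$ is a \emph{period} of $x$ if $x$ is a prefix of $x[1..q]^\omega$. Equivalently, $x[q+1..|x|]$ is a prefix of $x$. The least period is denoted by $\per(x)$.

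We use two classical facts \cite{Lo}. First, $u^\omega=v^\omega$ if and only if $u$ and $v$ are powers of a common word. Second, by the theorem of Fine and Wilf, a word of length at least $q+q'$ with periods $q$ and $q'$ has period $\gcd(q,q')$. The next lemma is also well known.

\begin{lemma}\label{mismatch}
Let $u,v\in\Sigma^+$. Suppose that $u^\omega$ starts with $r\alpha$ and $v^\omega$ starts with $r\beta$, where $\alpha,\beta$ are distinct letters. Then $|r|<|u|+|v|$, the word $uv$ starts with $r\alpha$, and $vu$ starts with $r\beta$.
\end{lemma}

\begin{proof}
Since $u^\omega=uu^\omega$ starts with $ur$, the word $r\alpha$ is a prefix of $ur$. Likewise, $r\beta$ is a prefix of $vr$. Hence $uvr$ starts with $ur$, and so with $r\alpha$, while $vur$ starts with $r\beta$. The words $uvr$ and $vur$ can differ only in their first $|uv|$ positions. Thus $|r|+1\le |uv|$.
\end{proof}

\subsection{Generalized orders}

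\begin{definition}
A \emph{generalized order} is a family $(<_r)_{r\in\Sigma^*}$ of total orders on $\Sigma$. For finite or infinite words $x,y$, we write $x\ll y$ if $x$ starts with $r\alpha$ and $y$ starts with $r\beta$, for a word $r$ and letters $\alpha<_r\beta$.
\end{definition}

The orders of \cite{Reu,DRR} are those for which $<_r$ depends only on the position $|r|+1$. The relation $\ll$ is transitive, as one sees by considering the earlier of two mismatches. Two words are comparable for $\ll$ unless one is a prefix of the other. In particular, $\ll$ is a strict total order on infinite words, and for these we write $x\preceq y$ if $x=y$ or $x\ll y$. We shall often use that $x\ll y$ depends only on the first $\lcp(x,y)+1$ letters of the two words.

\begin{lemma}\label{compare}
Let $u,v\in\Sigma^+$.
\begin{itemize}
\item[(1)] The same relation among $\ll$, $=$, $\gg$ holds for each of the pairs
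\[
(u^\omega,v^\omega),\qquad ((uv)^\omega,v^\omega),\qquad ((uv)^\omega,(vu)^\omega).
\]
\item[(2)] If $uv$ is a prefix of $v^\omega$, then $(uv)^\omega=v^\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
If $u^\omega=v^\omega$, then all the infinite words in the statement coincide. Otherwise, with the notation of Lemma~\ref{mismatch}, the first word of each pair starts with $r\alpha$ and the second with $r\beta$. In this case $uv$ also starts with $r\alpha$, so it is not a prefix of $v^\omega$.
\end{proof}

\subsection{The generalized Lyndon factorization}

Fix a generalized order. A nonempty word $w$ is a \emph{generalized Lyndon word} if $w^\omega\ll(vu)^\omega$ whenever $w=uv$ with $u,v\in\Sigma^+$. From now on we simply say \emph{Lyndon word}. Such a word is primitive. By Lemma~\ref{compare}, $w$ is a Lyndon word if and only if $w^\omega\ll v^\omega$ for every nonempty proper suffix $v$ of $w$.

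The following theorem is due to \cite{Reu,DRR}; see also \cite{PZ}. We recall the short proof, which is valid for our larger class of orders.

\begin{theorem}\label{factorization}
Every $w\in\Sigma^+$ has a unique factorization $w=f_1\cdots f_m$ into Lyndon words such that $f_1^\omega\succeq\cdots\succeq f_m^\omega$. The factor $f_m$ is the shortest of the nonempty suffixes $s$ of $w$ for which $s^\omega$ is least.
\end{theorem}

\begin{proof}
Consider such a factorization. Every nonempty suffix of $w$ has the form $vf_{i+1}\cdots f_m$, where $v$ is a nonempty suffix of $f_i$. We have $v^\omega\succeq f_i^\omega$, and Lemma~\ref{compare} gives $(vf_{i+1}\cdots f_j)^\omega\succeq f_j^\omega$ by induction on $j$. Hence $f_m^\omega$ is least. Since $f_m$ is a Lyndon word, no shorter suffix attains the minimum. This proves the last assertion, and uniqueness follows.

For existence, write $w=w's$, where $s$ is the suffix described in the statement. Then $s$ is a Lyndon word. If $w'\ne\varepsilon$, factorize $w'$ by induction, and let $s'$ be its last factor. We have $(s's)^\omega\succeq s^\omega$, and so $s'^\omega\succeq s^\omega$ by Lemma~\ref{compare}.
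\end{proof}

We set $\GLF(w)=(f_1,\ldots,f_m)$, $\first(w)=f_1$ and $\last(w)=f_m$. Collecting equal factors gives the \emph{reduced form}
\[
w=\ell_1^{e_1}\cdots\ell_h^{e_h},\qquad
\ell_1^\omega\gg\cdots\gg\ell_h^\omega,\qquad e_1,\ldots,e_h\ge1.
\]
The inequalities are strict because the $\ell_i$ are primitive. The words $\ell_i^{e_i}$ are the \emph{blocks} of $w$.

\subsection{The model of computation}\label{model}

The input is a read-only array of $n$ letters, and the output is write-only. Working space is counted in integer variables of $O(\log n)$ bits. A factor of the input is represented by its endpoints and is never copied.

Testing two letters for equality takes one step. So does a comparison $\alpha<_r\beta$, where the factor $r$ is given by its endpoints. For the orders of \cite{Reu,DRR}, only $|r|$ is needed for this comparison. If the order is more expensive to evaluate, our time bounds mean $O(n)$ comparisons and $O(n)$ other steps.

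We rely on one algorithm from the literature. It needs an arbitrary fixed order on the letters, for which we take $<_\varepsilon$.

\begin{theorem}[Crochemore \cite{Cro}]\label{period}
The least period of a nonempty read-only word $x$ over an ordered alphabet can be computed deterministically in $O(|x|)$ time and $O(1)$ working space.
\end{theorem}

\section{Self-minimal words}\label{self}

\begin{definition}
A nonempty word $z$ is \emph{self-minimal} if no suffix $s$ of $z$ satisfies $s\ll z$.
\end{definition}

Every letter is self-minimal, and so is every nonempty prefix of a self-minimal word. When all the orders $<_r$ are the reverse of one order, the self-minimal words are the inverse Lyndon words of \cite{BDZZ}.

\subsection{The last factor}

Let $z$ be self-minimal. A nonempty suffix $s$ of $z$ is \emph{low} if $s^\omega\ll z$. Since $s\ll z$ is excluded, the mismatch occurs after position $|s|$. Hence every low suffix is a border of $z$.

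\begin{lemma}\label{low}
Let $z$ be self-minimal. If $z$ has a low suffix, then $\last(z)$ is its shortest low suffix, and $z$ has at least two blocks. Otherwise, $z$ has a single block.
\end{lemma}

\begin{proof}
By Lemma~\ref{compare}(2), a nonempty suffix $s$ of $z$ either satisfies $s^\omega=z^\omega$, or $s^\omega$ differs from $z$ at one of the first $|z|$ positions. Thus $s$ is low if and only if $s^\omega\ll z^\omega$.

If there is no low suffix, Theorem~\ref{factorization} gives $\last(z)^\omega=z^\omega$. Therefore $z$ is a power of the primitive word $\last(z)$.

Otherwise, let $s$ be the shortest low suffix, and let $s'$ be any other one. Then $s$ is a proper suffix of $s'$, and $s'$ is a prefix of $z$. If $s'$ is a prefix of $s^\omega$, then $s'^\omega=s^\omega$ by Lemma~\ref{compare}(2). If it is not, the first mismatch between $s^\omega$ and $z$ lies within $s'$, and so $s^\omega\ll s'^\omega$. By Theorem~\ref{factorization}, $\last(z)=s$. Since $s^\omega\ne z^\omega$, the word $z$ is not a power of $s$.
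\end{proof}

\subsection{The blocks}

The next proposition shows that a self-minimal word cannot extend far beyond its first block. We allow a border $r$ to be left unfactorized at the end, since this is needed in Section~\ref{cutsec}.

\begin{proposition}\label{shape}
Let $y=pr$ be self-minimal, where $p\ne\varepsilon$ and $r$ is a possibly empty prefix of $y$. Let $p=\ell_1^{e_1}\cdots\ell_h^{e_h}$ be the reduced form of $p$, and set $c_i=\lcp(\ell_i^\omega,y)$. Then
\begin{equation}\label{chain}
|y|=c_1\ge c_2\ge\cdots\ge c_h>|r|,
\end{equation}
and, for $2\le i\le h$,
\begin{equation}\label{tails}
|\ell_i^{e_i}\cdots\ell_h^{e_h}r|\le c_i<|\ell_{i-1}|+|\ell_i|.
\end{equation}
\end{proposition}

\begin{proof}
We first prove that $c_h>|r|$. Put $u=\ell_h$. The word $y$ is a prefix of $p^\omega$, and $u^\omega\preceq p^\omega$ by Theorem~\ref{factorization}. Suppose that $c_h\le|r|$. Then $c_h<|y|$, and so $u^\omega\ll y$. Let $g\gamma$ be the prefix of $u^\omega$ of length $c_h+1$, where $\gamma$ is a letter. We have $g\gamma\ll y$, and $g$ is a prefix of $r$. Since $u^\omega=uu^\omega$ starts with $ug$, the word $g\gamma$ is a prefix of $ug$, hence of $ur$. Thus the suffix $ur$ of $y$ satisfies $ur\ll y$, a contradiction.

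Let $2\le i\le h$. The prefix $\ell_1^{e_1}\cdots\ell_i^{e_i}$ of $y$ is self-minimal and has $i$ blocks. By Lemma~\ref{low}, $\ell_i$ is a low suffix of this prefix. Consequently,
\begin{equation}\label{below}
\ell_i^\omega\ll y\qquad(2\le i\le h).
\end{equation}
If $2\le i<h$ and $c_{i+1}>c_i$, then $\ell_{i+1}^\omega$ agrees with $y$ on its first $c_i+1$ letters. Then \eqref{below} gives $\ell_i^\omega\ll\ell_{i+1}^\omega$, which is false. Hence $c_2\ge\cdots\ge c_h$.

Set $R_i=\ell_i^{e_i}\cdots\ell_h^{e_h}r$ and $R_{h+1}=r$. We show, for $i=h,h-1,\ldots,2$, that $R_i$ is a prefix of $y$ of length at most $c_i$. The word $R_{i+1}$ is a prefix of $y$ of length at most $c_i$: for $i=h$ this follows from $c_h>|r|$, and for $i<h$ from the induction hypothesis and $c_{i+1}\le c_i$. Thus $R_{i+1}$ is a prefix of $\ell_i^\omega$, and so is $R_i=\ell_i^{e_i}R_{i+1}$. If $|R_i|>c_i$, then \eqref{below} gives $R_i\ll y$. This is impossible, since $R_i$ is a suffix of $y$. Therefore $|R_i|\le c_i$, and $R_i$ is a prefix of $y$.

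In particular, $R_2$ is a prefix of $y$; when $h=1$, this holds by hypothesis. Since $y=\ell_1^{e_1}R_2$, the word $y$ is a prefix of $\ell_1^\omega$. This gives $c_1=|y|$ and completes \eqref{chain}. Finally, the distinct words $\ell_{i-1}^\omega$ and $\ell_i^\omega$ share their first $c_i$ letters. Lemma~\ref{mismatch} yields the second inequality in \eqref{tails}.
\end{proof}

\begin{example}
Consider the alternating order, with $a<b$ at odd positions and $b<a$ at even positions. The word $z=abaab$ is self-minimal. Its only border is $ab$, which is low because $abab\ll abaa$. The remaining prefix $aba$ has no low suffix, since $ab\ll aa$. Hence $\GLF(z)=(aba,ab)$. With $r=\varepsilon$, we have $c_1=5$ and $c_2=3$.
\end{example}

\section{The cut of a word}\label{cutsec}

\subsection{Descents}

For a word $w$ and an integer $d$ with $1\le d<|w|$, set
\[
k_w(d)=\lcp(w,w[d+1..|w|]).
\]
We call $d$ a \emph{descent} of $w$ if $w[d+1..|w|]\ll w$. With $k=k_w(d)$, this means that
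\begin{equation}\label{test}
d+k<|w|\quad\text{and}\quad w[d+k+1]<_{w[1..k]}w[k+1].
\end{equation}
The position $d+k+1$ is the \emph{witness} of the descent. The descents of a prefix $w[1..t]$ are exactly the descents of $w$ whose witness is at most $t$.

Let $\lambda(w)$ be the length of the longest self-minimal prefix of $w\in\Sigma^+$. If $w$ is not self-minimal, the least witness of a descent is therefore $\lambda(w)+1$.

\begin{definition}\label{cutdef}
Let $w\in\Sigma^+$ not be self-minimal. The \emph{cut} of $w$ is its largest descent with witness $\lambda(w)+1$.
\end{definition}

Let $d$ be the cut, and put $p=w[1..d]$ and $r=w[1..k_w(d)]$. Then $pr$ is the longest self-minimal prefix of $w$, and there are letters $\alpha,\beta$ and a word $v$ such that
\begin{equation}\label{cutdata}
w=pv,\qquad pr\text{ starts with }r\alpha,\qquad
v\text{ starts with }r\beta,\qquad \beta<_r\alpha.
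\end{equation}
For inverse Lyndon words, $r\beta$ is the bounded right extension of $p$ defined in \cite{BDZZ}.

\begin{lemma}\label{restart}
The word $r\beta$ in \eqref{cutdata} is self-minimal.
\end{lemma}

\begin{proof}
Suppose that $r\beta$ has a descent $d'$. The word $r$ is a prefix of the self-minimal word $pr$, so the witness of $d'$ is the last position of $r\beta$. Hence $r\beta$ has a proper suffix $r'\beta$ such that $r'$ is a proper prefix of $r$ and $r'\beta\ll r$. Since $r$ is a prefix of $w$, we get $r'\beta\ll w$. Thus $d+d'$ is a descent of $w$ with the same witness as $d$. This contradicts the choice of $d$.
\end{proof}

\subsection{The cut is a boundary between blocks}

\begin{theorem}\label{cut}
Let $w\in\Sigma^+$.
\begin{itemize}
\item[(1)] Every self-minimal prefix of $w$ is a prefix of $\first(w)^\omega$.
\item[(2)] If $w$ is not self-minimal, then, with the notation of \eqref{cutdata}, $\last(p)^\omega$ starts with $r\alpha$ and $\first(v)^\omega$ starts with $r\beta$. The blocks of $w$ are the blocks of $p$ followed by the blocks of $v$.
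\end{itemize}
\end{theorem}

\begin{proof}
We argue by induction on $|w|$. If $w$ is self-minimal, (1) is the equality $c_1=|y|$ of Proposition~\ref{shape}, with $y=w$ and $r=\varepsilon$.

Suppose that $w$ is not self-minimal, and apply Proposition~\ref{shape} to $y=pr$. Since $c_h>|r|$, the word $\last(p)^\omega$ starts with $r\alpha$. By Lemma~\ref{restart}, $r\beta$ is a self-minimal prefix of $v$. As $|v|<|w|$, the induction hypothesis shows that $\first(v)^\omega$ starts with $r\beta$. Therefore
\[
\first(v)^\omega\ll\last(p)^\omega.
\]
The concatenation of the reduced forms of $p$ and $v$ is thus a reduced form. By uniqueness it is that of $w$, which proves (2).

In particular, $\first(w)=\first(p)$. By \eqref{chain}, the longest self-minimal prefix $pr$ of $w$ is a prefix of $\first(p)^\omega$. This proves (1).
\end{proof}

\begin{example}
The choice of the largest descent matters. Order the letters by $d<a<b<c$ at position $2$, by $d<c<b<a$ at position $4$, and alphabetically elsewhere. For $w=abacabad$ we have $\lambda(w)=7$. There are two descents, $4$ and $6$, since $abad\ll abac$ and $ad\ll ab$. Both have witness $8$, so the cut is $6$. The border $ab$ of $p=abacab$ is not low, because $abac\ll abab$. Hence $\GLF(w)=(abacab,ad)$, and the descent $4$ lies inside a factor.
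\end{example}

For a single order on the letters, one always has $|r|<|p|$ \cite{BDZZ}. This fails for generalized orders. If $n\ge3$ and $a<b$ at every position except position $n-1$, then $a^{n-1}b$ has $p=a$ and $r=a^{n-2}$. The following bound takes its place.

\begin{corollary}\label{lookahead}
Let $w=\ell_1^{e_1}\cdots\ell_h^{e_h}$ be in reduced form, and set $\ell_{h+1}=\varepsilon$. Then
\[
\lambda(w)<|\ell_1^{e_1}|+|\ell_1|+|\ell_2|.
\]
\end{corollary}

\begin{proof}
This is clear if $h=1$, so let $h\ge2$. If $w$ is self-minimal, put $p=w$ and $r=\varepsilon$. Otherwise, take $p$ and $r$ from \eqref{cutdata}. In both cases $\lambda(w)=|pr|$, and the blocks of $p$ are the first blocks of $w$.

If $p$ has at least two blocks, apply \eqref{tails} with $i=2$. If it has only one, then $p=\ell_1^{e_1}\ne w$. By Theorem~\ref{cut}(2), $r$ is a common prefix of $\ell_1^\omega$ and $\ell_2^\omega$. Hence $|r|<|\ell_1|+|\ell_2|$ by Lemma~\ref{mismatch}.
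\end{proof}

\section{Scanning a word in constant space}\label{scansec}

\subsection{Description of Scan}

Algorithm~\ref{alg:scan} compares a word $x$ with its own suffixes, starting from a given shift $d_0\ge1$. It follows the shifts of the Morris--Pratt algorithm. The pairs it reports are passed to the calling procedure one at a time and are not stored.

\begin{algorithm}[ht]
\caption{Scan$(x,d_0)$}\label{alg:scan}
$d\gets d_0$; $k\gets0$\;
\While{$d<|x|$}{
  \lWhile{$d+k<|x|$ and $x[d+k+1]=x[k+1]$}{$k\gets k+1$}
  report $(d,k)$\;
  \eIf{$k=0$}{$d\gets d+1$\;}{
    $q\gets\per(x[1..k])$\;
    $d\gets d+q$; $k\gets k-q$\;
  }
}
\end{algorithm}

It remains to say how the periods are computed. Suppose that the current iteration reports a length $k'>0$, and that the preceding one reported a length $k>0$, with $q=\per(x[1..k])$. We test whether
\begin{equation}\label{reuse}
k'\ge2q\quad\text{and}\quad x[i]=x[i-q]\ \text{ for all }i\text{ with }k<i\le k'.
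\end{equation}
If so, we use $q$ again. If the test fails, or if there is no such preceding iteration, we call the algorithm of Theorem~\ref{period}.

\subsection{Correctness and performance of Scan}

\begin{proposition}\label{scan}
Let $1\le d_0\le|x|$. The procedure \textbf{Scan}$(x,d_0)$ uses $O(1)$ working space and has the following properties.
\begin{itemize}
\item[(1)] Each reported pair $(d,k)$ satisfies $k=k_x(d)$. From one pair to the next, $d$ increases and $d+k$ does not decrease.
\item[(2)] If $d_0\le d<|x|$ and the shift $d$ is not reported, then a reported shift $d'<d$ satisfies $d+k_x(d)<d'+k_x(d')$.
\item[(3)] A pair $(d,k)$ is reported after $O(d+k-d_0+1)$ steps. The whole scan takes $O(|x|-d_0+1)$ steps.
\end{itemize}
\end{proposition}

\begin{proof}
We first justify the reuse of $q$. If \eqref{reuse} holds, then $q$ is a period of $x[1..k']$. By the theorem of Fine and Wilf, $q'=\per(x[1..k'])$ divides $q$. Hence $x[1..q]$ is a power of $x[1..q']$, and $q'$ is also a period of $x[1..k]$. The minimality of $q$ gives $q'=q$.

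The equality $x[d+1..d+k]=x[1..k]$ holds at the start of each iteration, and (1) follows. Suppose that $(d',k)$ is reported and the shift $d'+j$ is skipped, with $0<j<\per(x[1..k])$. Then $j$ is not a period of $x[d'+1..d'+k]=x[1..k]$. The comparison at shift $d'+j$ therefore meets a mismatch at a position not exceeding $d'+k$. This proves (2).

For (3), consider an iteration whose inner loop increments the length $g$ times, and which reports a length $k'>0$. Let $q'=\per(x[1..k'])$. If this is the first iteration, or if the preceding one reported length $0$, then $k'=g$ and the period costs $O(g)$ steps. Otherwise $k'=k-q+g$, with $k,q$ as in \eqref{reuse}, and the test costs $O(g+1)$ steps. We claim that, if it fails, then
\begin{equation}\label{charge}
k'<2q\quad\text{or}\quad k'<q'+g.
\end{equation}
Indeed, assume $k'\ge2q$. Then $k'>k$, and $q$ is not a period of $x[1..k']$. If $k\ge q+q'$, the theorem of Fine and Wilf applied to $x[1..k]$ shows that $q$ divides $q'$. Then $x[1..q']$ is a power of $x[1..q]$, and $q$ is a period of $x[1..k']$, a contradiction. Thus $k<q+q'$, which proves \eqref{charge}.

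Consequently, the cost of an iteration is at most proportional to the sum of $g$ and of the increases of $d$ in this iteration and the preceding one. Each increment in the inner loop increases $d+k$, and this quantity never decreases. When $(d,k)$ is reported, the increments so far number at most $d+k-d_0$, and the increases of $d$ add up to $d-d_0$. Since $d+k\le|x|$ throughout, both bounds in (3) follow.
\end{proof}

\section{Finding the cut and the last factor}\label{subs}

\subsection{The procedure Find-cut}

Algorithm~\ref{alg:cut} makes two scans. The first one stops at the least witness $t$. The second one is confined to $w[1..t]$ and finds the largest descent with this witness. By \eqref{test}, one comparison decides whether a reported shift is a descent.

\begin{algorithm}[ht]
\caption{Find-cut$(w)$}\label{alg:cut}
run Scan$(w,1)$ until it reports a pair $(d,k)$ for which $d$ is a descent of $w$\;
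\lIf{there is no such pair}{\Return $w$}
$t\gets d+k+1$\;
$d\gets$ the last shift reported by Scan$(w[1..t],1)$ which is a descent of $w[1..t]$\;
\Return $w[1..d]$\;
\end{algorithm}

\begin{proposition}\label{findcut}
For $w\in\Sigma^+$, \textbf{Find-cut}$(w)$ returns $w$ if $w$ is self-minimal, and the word $p$ of \eqref{cutdata} otherwise. It takes $O(\lambda(w))$ time and $O(1)$ working space.
\end{proposition}

\begin{proof}
We claim that, for any word $x$, \textbf{Scan}$(x,1)$ reports every descent with the least witness. Let $d$ be such a descent, with witness $t$. If $d$ is not reported, Proposition~\ref{scan}(2) gives $d'$ with $1\le d'<d$ and $d'+k_x(d')\ge t$. Thus $x[d'+1..t]=x[1..t-d']$, and
\[
x[d-d'+1..t-d']=x[d+1..t]\ll x.
\]
So $d-d'$ is a descent with witness at most $t-d'<t$, a contradiction.

If $w$ is self-minimal, no descent is found and the scan takes $O(|w|)=O(\lambda(w))$ steps. Otherwise, the claim and Proposition~\ref{scan}(1) show that the first reported descent has witness $t=\lambda(w)+1$. The descents of $w[1..t]$ are exactly the descents of $w$ with this witness. By the claim, the second scan reports all of them, and the last one is the cut. Both scans take $O(t)$ steps by Proposition~\ref{scan}(3).
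\end{proof}

\subsection{The procedure Find-last}

Let $z$ be self-minimal. By Lemma~\ref{low}, we have to find its shortest low suffix, if there is one. We cannot afford to scan all of $z$, because the procedure will be called once for each block. We therefore use a window whose length $L$ doubles at each round.

Call a border $s$ of $z$ \emph{$L$-low} if $s^\omega\ll z[1..L]$. Such a border is low and has length less than $L$. A round of Algorithm~\ref{alg:last} visits the borders of length less than $L$, from the longest to the shortest. Each is tested only up to the length of the preceding one.

\begin{algorithm}[ht]
\caption{Find-last$(z)$, for a self-minimal word $z$}\label{alg:last}
$L\gets1$\;
\While{$L<|z|$}{
  $L\gets\min(2L,|z|)$\;
  $\mathit{top}\gets L$; $\mathit{low}\gets\mathrm{false}$; $\mathit{best}\gets0$\;
  \ForEach{pair $(d,k)$ reported by {\rm Scan}$(z,|z|-L+1)$ with $d+k=|z|$}{
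    $j\gets k+1$\;
    \lWhile{$j\le\mathit{top}$ and $z[j-k]=z[j]$}{$j\gets j+1$}
    \lIf{$j\le\mathit{top}$}{$\mathit{low}\gets\bigl(z[j-k]<_{z[1..j-1]}z[j]\bigr)$}
    \lIf{$\mathit{low}$}{$\mathit{best}\gets k$}
    $\mathit{top}\gets k$\;
  }
  \lIf{$\mathit{best}>0$}{\Return $z[1..\mathit{best}]$}
}
\Return $\varepsilon$\;
\end{algorithm}

\begin{lemma}\label{round}
A round with window length $L$ takes $O(L)$ steps. At its end, $\mathit{best}$ is the length of the shortest $L$-low border, or $0$ if there is none.
\end{lemma}

\begin{proof}
By Proposition~\ref{scan}(2), a shift $d\ge|z|-L+1$ with $d+k_z(d)=|z|$ cannot be skipped. Thus the round visits exactly the borders of length less than $L$, in decreasing order of length.

We show that, after the border $s=z[1..k]$ has been treated, $\mathit{low}$ is true if and only if $s$ is $L$-low. The inner loop compares $s^\omega$ with $z[1..\mathit{top}]$. If it finds a mismatch, this is the first mismatch between $s^\omega$ and $z[1..L]$, and $\mathit{low}$ is set correctly. Suppose that it finds none. If $s$ is the first border visited, then $\mathit{top}=L$, so $s$ is not $L$-low and the initial value is correct. Otherwise, the preceding border $s'=z[1..\mathit{top}]$ is a prefix of $s^\omega$ and has $s$ as a proper suffix. By Lemma~\ref{compare}(2), $s'^\omega=s^\omega$, so the value left by $s'$ is correct for $s$.

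The scan takes $O(L)$ steps. Treating a border takes $O(\mathit{top}-k)$ further steps, and these differences add up to at most $L$.
\end{proof}

\begin{proposition}\label{findlast}
Let $z$ be self-minimal. If $z$ has a single block, \textbf{Find-last}$(z)$ returns $\varepsilon$ in $O(|z|)$ time. Otherwise, it returns $s=\last(z)$ in $O(\lcp(s^\omega,z))$ time. It uses $O(1)$ working space.
\end{proposition}

\begin{proof}
If $z$ has a single block, it has no low suffix by Lemma~\ref{low}. All rounds then fail, and their window lengths add up to $O(|z|)$.

Otherwise, $s$ is the shortest low suffix. Put $c=\lcp(s^\omega,z)$, so that $1\le|s|\le c<|z|$. If $L\le c$, then $z[1..L]$ is a prefix of $s^\omega$. An $L$-low border $s'$ would satisfy $s'^\omega\ll s^\omega$, contrary to Theorem~\ref{factorization}. If $L>c$, then $s$ is $L$-low, and no shorter border is. Hence $s$ is returned in the first round with $L>c$. In this round $L\le2c$, so the window lengths add up to $O(c)$.
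\end{proof}

\section{Computing $\GLF$ in linear time and constant space}\label{algo}

\subsection{Description of Compute-GLF}

Each iteration of Algorithm~\ref{alg:main} outputs one block. It computes the prefix $z$ ending at the cut, and removes the blocks of $z$ from right to left until only the first is left. This block is output and deleted from $w$. The other blocks of $z$ are forgotten and will be found again later. Corollary~\ref{lookahead} bounds the cost of this repeated work.

\begin{algorithm}[ht]
\caption{Compute-GLF$(w)$}\label{alg:main}
\While{$w\ne\varepsilon$}{
  $z\gets$ Find-cut$(w)$\;
  $s\gets$ Find-last$(z)$\;
  \While{$s\ne\varepsilon$}{
    \lWhile{$s$ is a suffix of $z$}{delete this suffix from $z$}
    $s\gets$ Find-last$(z)$\;
  }
  $q\gets\per(z)$\;
  \lIf{$q$ does not divide $|z|$}{$q\gets|z|$}
  output the factor $z[1..q]$ with exponent $|z|/q$\;
  delete the prefix $z$ from $w$\;
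}
\end{algorithm}

All the words involved are factors of the input, and a deletion only moves an endpoint. There is no recursion. Thus the working space is constant.

\subsection{Correctness and performance of Compute-GLF}

\begin{lemma}\label{iteration}
An iteration of the outer loop on a nonempty word $w$ outputs the first block of $w$, as a Lyndon word with its exponent, in $O(\lambda(w))$ time.
\end{lemma}

\begin{proof}
Let $p=\ell_1^{e_1}\cdots\ell_h^{e_h}$ be the reduced form of the word returned by \textbf{Find-cut}. This word is self-minimal, and $|p|\le\lambda(w)$. By Theorem~\ref{cut}, its first block is that of $w$. Set $p_i=\ell_1^{e_1}\cdots\ell_i^{e_i}$. Each $p_i$ is self-minimal.

Suppose that $z=p_i$ with $i\ge2$. Then \textbf{Find-last} returns $\ell_i$. By Proposition~\ref{findlast} and by \eqref{tails} with $r=\varepsilon$, this takes $O(|\ell_{i-1}|+|\ell_i|)$ steps. The word $\ell_i$ is not a suffix of $p_{i-1}$, since otherwise Theorem~\ref{factorization} would give $\ell_{i-1}^\omega\preceq\ell_i^\omega$. Thus exactly $e_i$ copies of $\ell_i$ are deleted, in $O(e_i|\ell_i|)$ steps, and $z$ becomes $p_{i-1}$. Summed over $i$, these costs are $O(|p|)$.

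When $z=\ell_1^{e_1}$, \textbf{Find-last} returns $\varepsilon$. If $e_1\ge2$, then $\per(z)=|\ell_1|$, by the theorem of Fine and Wilf and the primitivity of $\ell_1$. If $e_1=1$, then $z$ is primitive, so $\per(z)$ is not a proper divisor of $|z|$. In both cases the final value of $q$ is $|\ell_1|$. These last steps take $O(|p|)$ time, and \textbf{Find-cut} takes $O(\lambda(w))$ time.
\end{proof}

\begin{theorem}\label{linear}
On a word of length $n$, \textbf{Compute-GLF} outputs the generalized Lyndon factorization from left to right, in $O(n)$ time and $O(1)$ working space.
\end{theorem}

\begin{proof}
Let $\ell_1^{e_1}\cdots\ell_h^{e_h}$ be the reduced form of the input, and set $\ell_{h+1}=\varepsilon$. The product $w_i=\ell_i^{e_i}\cdots\ell_h^{e_h}$ is again in reduced form. By Lemma~\ref{iteration}, the $i$th iteration works on $w_i$ and outputs $\ell_i$ with exponent $e_i$, in $O(\lambda(w_i))$ time. By Corollary~\ref{lookahead},
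\[
\sum_{i=1}^h\lambda(w_i)\le
\sum_{i=1}^h\bigl(e_i|\ell_i|+|\ell_i|+|\ell_{i+1}|\bigr)\le3n.
\qedhere
\]
\end{proof}

In particular, one can decide within these bounds whether a word is a generalized Lyndon word.

\section{The least conjugate}\label{conj}

Distinct conjugates of a word have the same length, so they are totally ordered by $\ll$. To find the least one, it suffices to apply \textbf{Find-cut} repeatedly to the square of the word. The square is accessed by reducing indices modulo the length.

\begin{proposition}\label{rotation}
Let $|w|=n\ge1$, and let $i$ be the smallest integer in $\{0,\ldots,n-1\}$ such that $u=(ww)[i+1..i+n]$ is the least conjugate of $w$. Start with $x=ww$ and, as long as $x$ is not self-minimal, delete from $x$ the prefix returned by \textbf{Find-cut}$(x)$. This process stops with $x=(ww)[i+1..2n]$. It takes $O(n)$ time and $O(1)$ working space.
\end{proposition}

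\begin{proof}
Write $x_j=(ww)[j+1..2n]$. Every factor $f$ of $ww$ is a prefix of $u'^\omega$ for some conjugate $u'$ of $w$, and $u^\omega\preceq u'^\omega$. Hence
\begin{equation}\label{nofactor}
\text{no factor $f$ of $ww$ satisfies }f\ll u^\omega.
\end{equation}
Since $x_i$ is a prefix of $u^\omega$, it is self-minimal.

Let $j<i$. By the choice of $i$ we have $x_i\ll x_j$, so $x_j$ is not self-minimal. Let $p,r,\alpha,\beta$ be given by \eqref{cutdata} for $x_j$. We show that $j+|p|\le i$. Suppose not, and let $y$ be obtained from $pr$ by deleting its first $i-j$ letters. Then $|y|>|r|$, and $y$ is a prefix of $x_i$. If $x_i$ and $x_j$ differed within their first $|y|$ letters, we would have $y\ll pr$, although $pr$ is self-minimal. Thus $y$ is also a prefix of $x_j$, and so it starts with $r\alpha$. Then $u^\omega$ starts with $r\alpha$, and $r\beta\ll u^\omega$. This contradicts \eqref{nofactor}. The process therefore never passes $x_i$, and it stops exactly there.

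A call that finds a cut, with data as in \eqref{cutdata}, takes $O(|p|+|r|)$ steps. By Theorem~\ref{cut}(2) and Lemma~\ref{mismatch},
\[
|r|<|\last(p)|+|\first(v)|.
\]
By repeated application of Theorem~\ref{cut}(2), these are the two factors of $\GLF(ww)$ adjacent to the cut. Each factor is adjacent to at most two cuts, and the deleted prefixes are disjoint. All these calls thus take $O(n)$ steps, as does the final call on $x_i$.
\end{proof}

Theorem~\ref{linear} and Proposition~\ref{rotation} together prove Theorem~\ref{main}.

\end{document}
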